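\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{letterques}[letterthm]{Question}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cartan}{Cartan}
\DeclareMathOperator{\md}{mod}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
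\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{Cartan subalgebras need not descend from the continuous core of a type III$_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
If a type III$_1$ factor has a Cartan subalgebra, then so does its continuous core. We show that the converse fails. We construct a full II$_\infty$ factor $N$ which has a Cartan subalgebra and admits a continuous trace-scaling flow, although no type III$_1$ factor with core $N$ has a Cartan subalgebra. We also construct a line of type III$_1$ factors with a common full core, exactly one of which has no Cartan subalgebra. Following Chakraborty and Novac, we regard flows as splittings of the module homomorphism on $\Out(N)$, and we study their fixed points on the set of Cartan subalgebras of $N$.
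\end{abstract}

\section{Introduction}

By the work of Feldman and Moore \cite{FM77}, a factor has a Cartan subalgebra precisely when it is the von Neumann algebra of an ergodic countable nonsingular equivalence relation, possibly twisted by a $2$-cocycle. This description is compatible with Takesaki's continuous decomposition \cite{Ta73}. If a type III$_1$ factor $M$ comes from an equivalence relation, then its continuous core $c(M)$ comes from the Maharam extension. Hence
\begin{equation}\label{eq:implication}
M \text{ has a Cartan subalgebra}\quad\Longrightarrow\quad c(M)\text{ has a Cartan subalgebra.}
\end{equation}

Passing to a core is the standard way to rule out Cartan subalgebras in type III. After Voiculescu's theorem on the free group factors \cite{Vo96}, Shlyakhtenko treated the free Araki--Woods factors of type III$_\lambda$ through their discrete cores \cite{Sh00}. Houdayer and Ricard used the continuous core to treat all free Araki--Woods factors \cite{HR11}, and Boutonnet, Houdayer and Raum used it for free products \cite{BHR14}. The uniqueness theorem of Houdayer and Vaes \cite{HV13} is also proved in the core.

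This raises the problem of the converse of \eqref{eq:implication}: does the core decide whether $M$ comes from an equivalence relation? To our knowledge this has been neither proved nor disproved. The difficulty is that a counterexample requires information about \emph{all} Cartan subalgebras of a factor that has many. Factors with several Cartan subalgebras were constructed in \cite{CJ82,OP10,SV12,Sp18}, and in \cite{KV17} those of group measure space type were determined for a class of examples.

Our starting point is the recent article of Chakraborty and Novac \cite{CN26}. For a full II$_\infty$ factor $N$, they identify the type III$_1$ factors with core $N$ with the conjugacy classes of continuous splittings of $\delta_N=-\log\md:\Out(N)\to\R$. When $\Out(N)$ is a Lie group, the splittings form an affine hyperplane in its Lie algebra. They use this to count flows. (For outer automorphism groups of the type III$_1$ factors themselves, see also \cite{NV26}.) We use the same point of view for a different purpose. The group $\Out(N)$ acts on the set $\Cartan(N)$ of unitary conjugacy classes of Cartan subalgebras, and a Cartan subalgebra of the type III$_1$ factor gives a fixed point of its splitting. So we look for splittings without fixed points. Our main result is that every splitting can be of this kind.

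\begin{letterthm}\label{thm:A}
There is a full II$_\infty$ factor $N$ with the following properties.
\begin{enumerate}
\item $N$ has a Cartan subalgebra.
\item $N$ is the continuous core of a full type III$_1$ factor.
\item No type III$_1$ factor whose continuous core is isomorphic to $N$ has a Cartan subalgebra.
\end{enumerate}
\end{letterthm}

The closest earlier result we know is due to Popa and Vaes \cite{PV10}, who found a II$_\infty$ factor that has automorphisms of every module but no trace-scaling flow. In Theorem \ref{thm:A} flows do exist, but none of them preserves a Cartan subalgebra. The answer can also change when the core is fixed and only the splitting moves.

\begin{letterthm}\label{thm:B}
There are a full II$_\infty$ factor and a continuous action $\theta$ of $\R^2$ on it such that, for every $Z\in\R$, the flow $t\mapsto\theta_{(t,tZ)}$ is trace-scaling, and the associated type III$_1$ factor has a Cartan subalgebra if and only if $Z\neq0$.
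\end{letterthm}

Both theorems follow from the next one, in which a Lie group governs the action of an open subgroup of $\Out(N)$ on the Cartan subalgebras.

\begin{letterthm}\label{thm:C}
Let $n\geq1$ and $G=\R^n$. Let $\delta:G\to\R$ be the first coordinate and put $z=(1,0,\dots,0)$. There exist a full II$_\infty$ factor $N$ with a Cartan subalgebra, a continuous action $\theta:G\curvearrowright N$, an open subgroup $\cG<\Out(N)$ containing $[\theta_G]$, and a homomorphism $\rho:\cG\to G$ such that:
\begin{enumerate}
\item $\rho([\theta_\gamma])=\gamma$ for all $\gamma\in G$, and $\delta\circ\rho=\delta_N$ on $\cG$;
\item no element of $\rho^{-1}(z)$ has a fixed point in $\Cartan(N)$;
\item for every nonzero $Z\in\R^{n-1}$, the type III$_1$ factor of the flow $t\mapsto\theta_{(t,tZ)}$ has a Cartan subalgebra.
\end{enumerate}
\end{letterthm}

The factor $N$ is a crossed product $L^\infty(X\times G;R)\rtimes\F_\infty$, where $R$ is an infinite tensor product of copies of $M_3(\C)$. We prove Theorem \ref{thm:C} in three steps. In Section \ref{sec:construction} we label the tensor factors by a dense sequence in $G$, and we approximate translations by permutations with summable error, as in the proof of the Weyl--von Neumann theorem. This produces Cartan subalgebras that depend on the $G$-coordinate. In Section \ref{sec:states} we show that a spectral gap forces equivariant fields of states to be invariant at infinity under a compact group. Finally, in Section \ref{sec:action} we apply this twice. It gives an invariant of an arbitrary Cartan subalgebra which is always changed by translation by $z$, and it describes the automorphisms of $N$ near the identity.

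Several ingredients are borrowed. We locate Cartan subalgebras with the dichotomy theorem of Popa and Vaes \cite{PV14}, applied in a finite corner as in \cite{HV13}. Non-conjugate Cartan subalgebras related by a Fourier transform appear in \cite{OP10,SV12}, and quotients of Bernoulli shifts by compact groups are used in \cite{SV12}. The comparison of states at infinity is due to Powers \cite{Pow67}. The control of automorphisms by relative property (T) and centralizers follows \cite{Po06a,PV10,Dep10}.

We do not know whether the $2$-cocycles attached to our Cartan subalgebras can be removed, so we end with a question.

\begin{letterques}
Is there a type III$_1$ factor without a Cartan subalgebra whose continuous core is a group measure space factor?
\end{letterques}

\noindent\textbf{Convention:} Von Neumann algebras have separable preduals. A Cartan subalgebra is a maximal abelian subalgebra (masa) that is the range of a faithful normal conditional expectation and whose normalizer $\cN(A)$ generates the ambient algebra.

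\section{Preliminaries}

\subsection{Splittings and Cartan subalgebras}\label{sec:splittings}

Let $N$ be a II$_\infty$ factor with trace $\Tr$. Write $\Tr\circ\Theta=\md(\Theta)\Tr$ for $\Theta\in\Aut(N)$, and $\delta_N=-\log\md$. A continuous flow $\alpha$ is trace-scaling if $\delta_N(\alpha_t)=t$. If $N$ is full, then $\Out(N)$ is Polish and $s_\alpha(t)=[\alpha_t]$ is a continuous splitting of $\delta_N$. By \cite[Proposition 3.2]{CN26}, the map $\alpha\mapsto s_\alpha$ identifies cocycle conjugacy classes of such flows with conjugacy classes of splittings. Our proofs need only the passage from flows to splittings.

\begin{proposition}\label{prop:fixed}
Let $M$ be a type III$_1$ factor with core $N$ and dual flow $\alpha$. If $M$ has a Cartan subalgebra, then some point of $\Cartan(N)$ is fixed by $[\alpha_t]$ for all $t\in\R$.
\end{proposition}
\begin{proof}
Let $A\subset M$ be a Cartan subalgebra, and realize $N$ using a faithful normal state preserved by the expectation onto $A$. Then $A\ovt L(\R)$ is the Cartan subalgebra of $N$ given by the Maharam extension (see \cite{FM77,HR11}). The dual flow leaves it globally invariant.
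\end{proof}

We use two more standard facts. First, a type III$_1$ factor with a full core is full \cite{Ma19}. Second, let a countable group $\Gamma$ act nonsingularly on $(Y,\nu)$, and on $L^\infty(Y;R)$ through a cocycle with values in $\Aut(R)$, where $R$ is a II$_1$ factor. Then the core of $L^\infty(Y;R)\rtimes\Gamma$ is $L^\infty(Y\times\R;R)\rtimes\Gamma$. Here $\Gamma$ acts on $(Y\times\R,\nu\otimes e^{-r}\mathrm dr)$ by the Maharam extension, and the dual flow translates $r$.

\subsection{Intertwining and rigidity}

The following published results will be used.

\begin{enumerate}
\item[(F1)] \cite[Theorem 2.1 and Corollary 2.3]{Po06b} For unital subalgebras $A,B$ of a tracial algebra $M$, the following are equivalent, and we then write $A\prec_MB$.
\begin{itemize}
\item There is no sequence of unitaries $a_k\in A$ with $\|E_B(xa_ky)\|_2\to0$ for all $x,y\in M$.
\item There are projections $e\in A$ and $f\in B$, a unital normal $*$-homomorphism $\psi:eAe\to fBf$ and a nonzero partial isometry $v\in fMe$ with $va=\psi(a)v$ for all $a\in eAe$.
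\end{itemize}
\item[(F2)] \cite[Theorem A.1]{Po06a}, \cite[Theorem 2.5]{HV13} Two Cartan subalgebras $A,A'$ of a factor are unitarily conjugate if there is a nonzero partial isometry $w$ with $w^*w\in A$, $ww^*\in A'$ and $wAw^*=A'ww^*$.
\item[(F3)] \cite[Theorem 1.6]{PV14} Let $P$ be tracial and let $A\subset P\ovt L(\F_\infty)$ be amenable. Then either $A\prec P\otimes1$, or $\cN(A)''$ is amenable relative to $P\otimes1$. The latter gives an $\cN(A)''$-central state on $P\ovt B(\ell^2\F_\infty)$.
\item[(F4)] \cite[Corollary F.8]{BO08} In a finite von Neumann algebra, every projection is equivalent to a projection in any given masa.
\item[(F5)] \cite{CFW81} All Cartan subalgebras of the hyperfinite II$_1$ factor are conjugate by automorphisms. In particular, each of them contains a sequence of trace zero unitaries that is central in the factor.
\item[(F6)] \cite{Bu91} If $\Lambda<\SL_2(\Z)$ is nonamenable, then $(\Z^2\rtimes\Lambda,\Z^2)$ has relative property (T).
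\item[(F7)] \cite{PS70} If $h,k$ are the densities of two states on a matrix algebra, then
\[\|h^{1/2}-k^{1/2}\|_2^2\leq\|h-k\|_1\leq2\|h^{1/2}-k^{1/2}\|_2.\]
\end{enumerate}

\subsection{Weyl unitaries}\label{sec:weyl}

Let $V$ be the plane over the field with three elements, with the symplectic form $[v,w]=\det(v,w)$. Put $\zeta=e^{2\pi i/3}$. The algebra $M_3(\C)$ has an orthonormal basis of unitaries $(W(v))_{v\in V}$ with
\[W(v)W(w)=\zeta^{[v,w]}W(v+w),\qquad W(v)^*=W(-v).\]
The group $\SL(V)$ acts by $W(v)\mapsto W(gv)$, and each character $\chi$ of $V$ acts by $W(v)\mapsto\chi(v)W(v)$. Let $H<\Aut(M_3(\C))$ be the finite group generated by the characters and by $-1\in\SL(V)$.

Let $\cL$ be the set of the four lines in $V$. Each $\ell\in\cL$ gives an $H$-invariant masa $D_\ell=\operatorname{span}W(\ell)$. The matrix $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts on $\cL$ as an involution. It fixes no line, because $-1$ is not a square modulo $3$.

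Put $I=\mathbb N$ and $(R,\tau)=\overline\bigotimes_{i\in I}(M_3(\C),\mathrm{tr})$. For $\Lambda\subset I$, let $R_\Lambda\subset R$ be the corresponding subfactor and let $E_\Lambda=\bigoplus_{i\in\Lambda}V$. The tensor products $W(v)$, $v\in E_I$, form an orthonormal basis of $L^2(R)$. We write $W_i(v)$ for the copy of $W(v)$, $v\in V$, in the $i$-th position.

The compact group $K=H^I$ acts ergodically on $R$. It contains all characters of $E_I$, as well as the change of sign in any single coordinate. We also let $J$ act on $R$ in all coordinates at once, and we let permutations of $I$ act by permuting the tensor factors. These last two actions commute. For $S\in\cL^I$, the algebra $D_S=\overline\bigotimes_iD_{S_i}$ is a $K$-invariant masa of $R$, normalized by every $W(v)$.

\section{A full factor with an action of $\R^n$}\label{sec:construction}

From now on $G$, $\delta$ and $z$ are as in Theorem \ref{thm:C}.

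\subsection{The construction}

Fix a dense sequence $(y_i)_{i\in I}$ in $G$.

\begin{lemma}\label{lem:perm}
There is a Borel map $\gamma\mapsto P_\gamma$ from $G$ to the permutations of $I$ such that $\sum_i|y_{P_\gamma(i)}-y_i-\gamma|\leq1$ for all $\gamma\in G$.
\end{lemma}
\begin{proof}
We use a back-and-forth construction. At an odd step $k$, take the least $i$ not yet in the domain, and send it to the least $j$ not yet in the range with $|y_j-y_i-\gamma|<2^{-k}$. At an even step $k$, take the least $j$ not yet in the range, and match it with the least available $i$ satisfying the same inequality. These choices are possible because every ball contains $y_i$ for infinitely many $i$. They are Borel in $\gamma$.
\end{proof}

Let $\Gamma\cong\F_\infty$ be the free group on generators
\[a_1,\ a_2,\ b_1,\ b_2,\ d,\ h,\ c_1,\ c_2,\ c_3,\ \dots\]
and put $\Gamma_a=\langle a_1,a_2\rangle$ and $\Gamma_b=\langle b_1,b_2\rangle$. Fix an embedding $\Gamma<\SL_2(\Z)$. It gives an essentially free, measure preserving action $\Gamma\curvearrowright\T^2$.

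Let $(X',\mu')$ be the quotient of $K^{\Gamma_a}$, with its Haar measure, by the diagonal right action of $K$. The Bernoulli shift of $\Gamma_a$ descends to $X'$. Identifying $X'$ with the configurations that equal $1$ at the identity, we get $K^{\Gamma_a}=X'\times K$, and the shift becomes
\begin{equation}\label{eq:skew}
g\cdot(x,k)=(gx,\kappa_0(g,x)k)
\end{equation}
for a cocycle $\kappa_0:\Gamma_a\times X'\to K$.

Next, fix a measure space isomorphism of $(X',\mu')$ with $\R^n$ carrying the standard Gaussian measure. In these coordinates put
\[T(x)=x+(1,0,\dots,0),\qquad\beta(x)=(-x_1-\tfrac12,x_2,\dots,x_n)\in G.\]
Then $\delta\circ\beta=\log\frac{\mathrm d(\mu'\circ T)}{\mathrm d\mu'}$, and the law of $\beta$ has a strictly positive continuous density. Finally, choose a dense sequence $(T_k)$ in the group of measure preserving automorphisms of $X'$.

Since $\Gamma$ is free, the following table defines an action of $\Gamma$ on $X'\times G$ and a cocycle $\kappa:\Gamma\times X'\to\Aut(R)$.
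\[
\begin{array}{c|c|c}
g&g\cdot(x,y)&\kappa(g,x)\\\hline
a_j&(a_jx,\,y)&\kapp_PLACEHOLDER
\end{array}
\]
\end{document}
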